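# Shrinking targets without big images: the Bowen formula and a Jarník-type theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bowen formula for shrinking targets on an arbitrary mixing countable Markov shift, for every centre. We need no big images property, and no Gibbs or equilibrium measures for the potentials $t\varphi$. Under strong positive recurrence we also prove a zero–infinity law for Hausdorff measure, for every gauge with an exponent in $(0,1)$. The law is false for arbitrary gauges. The results apply to Markov interval maps, the Gauss map, self-conformal sets and the Manneville–Pomeau map.

## 1. Introduction

### 1.1 Previous results

For targets shrinking like $e^{-sn}$, Hill and Velani [HV1] showed that the dimension of the shrinking target set of an expanding rational map solves a pressure equation $P(t)=st$. Urbański [U] and Reeve [R] treated systems with countably many full branches, and Li, Wang, Wu and Xu [LWWX] treated the Gauss map. See [HHL] for a recent survey.

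For countable Markov shifts, the best results I know are those of Melián [Me], who proves the formula in two cases:

- finite alphabets, provided every $t\varphi$ with $0<t\le1$ has a mixing weak Gibbs measure [Me, Theorem A];
- Gibbs measures on shifts with big images and preimages (BIP), under finite pressure and finite entropy conditions [Me, Theorem B].

With big images (BI) alone, [Me, Theorem 5.4] gives only upper and lower bounds, for almost every centre. In all three results the rate $s$ must be a limit.

For Hausdorff measure, Hill and Velani [HV2] proved a zero–infinity law at the critical exponent. Allen and Bárány [AB] gave a series criterion for finite conformal systems, monotone radii and power gauges. Criteria for general gauges are known for maps of constant slope [LSV, CHW, He].

### 1.2 Setting

Let $(\Sigma,\sigma)$ be a topologically mixing Markov shift on a finite or countable alphabet. Let $\mu$ be a non-atomic invariant probability, positive on nonempty cylinders. Assume that $\varphi$ has summable variations, or that the alphabet is finite and $\varphi$ is continuous.

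Write $\varphi_n=\sum_{j<n}\varphi\circ\sigma^j$, and $uB=[u]\cap\sigma^{-n}B$ for a word $u$ of length $n$. We absorb the pressure constant into $\varphi$ and consider two hypotheses.

**(WG)** $|\log\mu[u]-\varphi_n(x)|\le c(u_0)+o(n)$ for all words $u$ of length $n$ and all $x\in[u]$.

**(G)** $\mu(uB)\asymp e^{\varphi_n(x)}\mu(B)$ for all words $u$ of length $n$, cylinders $B$ and $x\in uB$. The constants may depend on the first symbols of $u$ and of $B$.

Condition (WG) is the local weak Gibbs property of [Me]; by continuity, "almost all $x$" there is the same as "all $x$". If the term $o(n)$ is bounded, (G) follows. Condition (G) also holds for the Ruelle–Perron–Frobenius probability of every positive recurrent potential with summable variations. Indeed, its density with respect to the conformal measure is bounded away from $0$ and $\infty$ on each $[a]$; see [S].

Fix a symbol $a$ and arbitrary cylinders $B_n\subset[a]$. The targets of [Me] are $B_n=[w_0\dots w_{\ell_n}]$, with $a=w_0$. Let $P(t)\le\infty$ be the Gurevich pressure of $t\varphi$, and put
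$$W=\{x:\sigma^nx\in B_n\text{ for infinitely many }n\},\qquad s=\liminf_n-\tfrac1n\log\mu(B_n),$$
$$T(s)=\sup\{t\in(0,1):P(t)>st\},\qquad \sup\varnothing=0.$$

A *gauge* is a positive nondecreasing function $f$ on $(0,\infty)$ with $f(0+)=0$ and $f(r)/r$ nonincreasing. It has *exponent* $t$ if $\log f(r)/\log r\to t$ as $r\to0$. Let $\mathcal M^f$ be the Hausdorff measure defined by covers by long cylinders $C$, with cost $f(\mu(C))$. Power gauges define the dimension $\operatorname{Dim}_\mu$ of [Me].

### 1.3 New results

**Theorem A.** *Assume (G), or assume (WG) and that $B_n$ has length $O(n)$. If $0<s<\infty$, then for every cylinder $Q$,*
$$\operatorname{Dim}_\mu(W\cap Q)=T(s).$$
*If $s=0$, the dimension is at least $T(0)$. Moreover $T(0)=1$ whenever (G) holds or $\varphi$ has summable variations.*

The length restriction in the weak Gibbs case is also imposed in [Me]. Theorem A therefore contains the formulas of [Me, Theorems A and B], and it closes the gap in [Me, Theorem 5.4] for every centre.

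A *loop* is a word $u$ starting with $a$ such that $ua$ is admissible. Let $L_n$ be the set of loops of length $n$. Let $\mathcal A$ be the set of loops containing $a$ only once, and let $\tau$ denote length. Our form of strong positive recurrence is
$$P(t)<\infty\quad\text{and}\quad\sum_{e\in\mathcal A}\mu[ea]^{t-\eta}e^{-(P(t)-\eta)\tau(e)}<\infty\ \text{ for some }\eta>0.\tag{H$_t$}$$

**Theorem B.** *Assume (G). Let $f$ be a gauge of exponent $t\in(0,1)$, and assume $(\mathrm H_t)$. For every cylinder $Q$, the measure $\mathcal M^f(W\cap Q)$ is $0$ or $\infty$ according as*
$$\sum_n\sum_{u\in L_n}f\big(\mu[ua]\,\mu(B_n)\big)$$
*converges or diverges. For $f(r)=r^t$ the series may be replaced by $\sum_ne^{nP(t)}\mu(B_n)^t$.*

*Condition $(\mathrm H_t)$ holds whenever $\Sigma$ has BIP, $\mu$ is Gibbs and $P(t_1)<\infty$ for some $t_1\in(0,t)$.*

No monotonicity of the targets is assumed.

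The proofs also give Euclidean statements. By a *Markov map* we mean a map $F$ defined on a finite or countable family of at least two disjoint open intervals $P_j\subset[0,1]$, of total length one, with these properties:

- $F$ maps each $P_j$ by a $C^1$ diffeomorphism onto an interval containing every $P_k$ that it meets;
- the transition matrix is mixing;
- the iterates $F^n$ have uniformly bounded distortion on their branches.

In the next theorem the $B_n$ are nondegenerate intervals, Lebesgue measure replaces $\mu$, and $\mathcal H^f$ replaces $\mathcal M^f$. Also $P(t)$ is the pressure of $-t\log|F'|$.

**Theorem C.**

1. *Let $F$ be a Markov map such that almost every point of $P_a$ returns to $P_a$, and let $B_n\subset P_a$. The dimension formula of Theorem A holds, with value $1$ when $s=0$. Under $(\mathrm H_t)$, the zero–infinity law of Theorem B holds.*
2. *If all branches map onto $(0,1)$, the same holds for arbitrary intervals $B_n\subset[0,1]$. The series becomes $\sum_n\sum_If(|I||B_n|)$, where $I$ runs over the branches of $F^n$, and $(\mathrm H_t)$ becomes $\sum_j|P_j|^{t-\eta}<\infty$. For the Gauss map this covers every exponent $t\in(1/2,1)$.*
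3. *Let $F(x)=x+x^{1+\alpha}\bmod1$ with $\alpha>0$, and let $B_n\subset[0,1]$ be arbitrary intervals. For $0<t<1$, the measure $\mathcal H^t(W)$ is $0$ or $\infty$ according as $\sum_n e^{nP(t)}|B_n|^t$ converges or diverges. For $s<\infty$, $\dim_HW$ is the root of $P(t)=st$ in $(0,1]$.*

Part 3 corrects [Me, Theorem E], which replaces $s$ by $(1-\alpha)s$ at the indifferent fixed point. The dimension there is the same as at every other centre.

**Corollary D.** *Let $\{\phi_i\}$ be a finite $C^{1+\epsilon}$ conformal iterated function system with the open set condition, whose attractor $X$ has dimension $d>0$. Let $x\in X$, let $\psi:\mathbb N\to(0,1]$, and put $\Psi(u)=\psi(|u|)\operatorname{diam}\phi_u(X)$. Let $g(r)=f(r^d)$, where $f$ is a gauge with exponent in $(0,1)$. Then $X\cap\limsup_uB(\phi_u(x),\Psi(u))$ has $\mathcal H^g$-measure $0$ or $\infty$ according as $\sum_ug(\Psi(u))$ converges or diverges.*

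Below the full dimension, this extends [AB] to non-power gauges and non-monotone $\psi$. In contrast with the constant slope case, some restriction on the gauge is necessary.

**Proposition E.** *For the piecewise linear map with two full branches of lengths $1/3$ and $2/3$, there are nested intervals $B_n$ and a concave gauge $f$ such that the series diverges but $\mathcal H^f(W)=0$.*

We do not treat radii given by Birkhoff sums, which [HV1, U, R] allow in their settings.

## 2. Towers

All the lower bounds are proved in one model. Let $\mathcal A$ be a finite or countable alphabet with at least two letters. Let $\tau:\mathcal A\to\{1,2,\dots\}$ have greatest common divisor one, and extend it additively to words. Write $|u|$ for the number of letters of $u$, and put $L_n=\{u:\tau(u)=n\}$. Fix $n_0\ge1$ such that $L_n\ne\varnothing$ for $n\ge n_0$.

A *tower* is a family of nonempty open intervals $I_u$, with $I_\varnothing=(0,1)$, such that the intervals $I_{ue}$, $e\in\mathcal A$, are disjoint, lie in $I_u$ and fill it up to a null set. Put
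$$\rho(u)=|I_u|,\qquad Z_n(t)=\sum_{u\in L_n}\rho(u)^t,\qquad P(t)=\limsup_n\tfrac1n\log Z_n(t).$$
Given nonempty open intervals $E_u\subset I_u$, put
$$U_N=\bigcup_{\tau(u)\ge N}E_u,\qquad \mathcal W=\bigcap_NU_N.$$

The following lemma is a variant of the Cantor constructions behind mass transference principles [BV, KR]. Filling a target with many cylinders is an idea used in [R].

**Lemma 1.** *Let $f$ be a gauge, let $C>0$, and let $b(v)\in(0,1]$ for each nonempty word $v$. Either of the following conditions implies $\mathcal H^f(\mathcal W)=\infty$.*

(a) *For all $v$ and $N$ there are finitely many disjoint intervals $I_{v'}\subset I_v\cap U_N$, with weights $0\le m(v')\le b(v')/2$ of sum $b(v)$, such that $\sum_{I_{v'}\subset J}m(v')\le Cf(|J|)$ for every interval $J$.*

(b) *Almost every point lies in intervals $I_{v'}$ with $\rho(v')/b(v')$ arbitrarily small. In addition, for all $v$ and $N$ there is a measure $\nu$ on $I_v\cap U_N$, with bounded density and total mass $b(v)$, such that $\nu(J)\le Cf(|J|)$ for every interval $J$.*

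*Proof.* Assume (a). Give some $I_v$ mass $b(v)$. At step $k$, apply (a) with $N=k$ in each current interval, and divide its mass in proportion to the weights. An interval $I_{v'}$ of generation $k$ receives mass at most $2^{-k}b(v')$. The limit measure is therefore non-atomic, and it is carried by $\mathcal W$.

In each generation, an interval $J$ meets at most two intervals without containing them. If $J$ is shorter than all intervals of generations $0,\dots,K$, its mass is thus at most $\sum_{k\ge K}2\cdot2^{-k}Cf(|J|)$. The mass distribution principle gives $\mathcal H^f(\mathcal W)\ge2^Kb(v)/(4C)$ for every $K$.

Assume (b). The maximal intervals $I_{v'}\subset I_v\cap U_N$ with $\nu(I_{v'})\le b(v')/4$ are disjoint and cover almost all of this open set. Keep finitely many, of total mass at least $b(v)/2$. Multiplying their masses by a common factor in $[1,2]$ gives (a), with constant $2C$. ∎

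## 3. The dimension formula

**Theorem 2.** *Suppose that $|E_u|=\rho(u)r_ne^{o(n)}$ uniformly for $u\in L_n$, and that $s=\liminf-\frac1n\log r_n<\infty$. Suppose there are numbers $\rho_*(u)=\rho(u)e^{-o(\tau(u))}$ such that, for all $k\ge1$ and all nonempty words $u_i$,*
$$\rho(u_1\cdots u_k)\ge\rho_*(u_1)\cdots\rho_*(u_k).\tag{1}$$
*Assume one of the following.*

**(S)** *For each $t\in(0,1)$, almost every point lies in intervals $I_v$ with $\rho(v)/\rho_*(v)^t$ arbitrarily small.*

**(R)** *Uniformly for $u\in L_n$, the target $E_u$ contains some $I_v$ with $\tau(v)=O(n)$ and $\rho(v)\ge|E_u|e^{-o(n)}$.*

*Then $\dim_H\mathcal W\ge T(s)$, with equality if $s>0$. Under (S), $P(t)>0$ for all $t\in(0,1)$.*

*Proof.* Let $s>0$ and $T(s)<t'<t<1$. Then $P(t)\le P(t')\le st'<st$, so $\sum_{\tau(u)\ge N}|E_u|^t\to0$. This gives the upper bound.

For the lower bound, fix $t\in(0,1)$ with $P(t)>st$. There are $\delta>0$, an integer $q$ and a finite set $\mathcal F\subset L_q$ such that
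$$\Lambda:=\sum_{y\in\mathcal F}\rho_*(y)^t\ge\max\{2,e^{q(st+2\delta)}\}.$$
Put $b=\rho_*^t$. Fix a word $z_k\in L_k$ for each $k$ with $n_0\le k<n_0+q$.

Given $v$ and $N$, take a large $n\ge N$ along a subsequence on which $r_n=e^{-sn+o(n)}$. Write $n=\tau(v)+qm+k$ with $n_0\le k<n_0+q$. For each $u=vy_1\cdots y_mz_k$ with $y_i\in\mathcal F$, spread the mass
$$b(v)\Lambda^{-m}\prod_i\rho_*(y_i)^t$$
uniformly on $E_u$. The resulting measure $\nu$ has total mass $b(v)$. By (1), for $n$ large,
$$\nu(I_{vy_1\cdots y_j})\le2^{-j}\rho(vy_1\cdots y_j)^t,\qquad
\nu(E_u)\le\frac{\rho(u)^t}{\rho_*(z_k)^t\Lambda^{m}}\le e^{-\delta n}|E_u|^t.\tag{2}$$

Let $J$ be an interval. If $I_v\subset J$, then $\nu(J)\le|J|^t$. Otherwise, at each level $j\ge1$ at most $2\#\mathcal F$ of the intervals in (2) lie in $J$ while their parents do not. At most two intervals of level $m$ meet $J$ without lying in it. Each contains one of the chosen targets, and
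$$\nu(J\cap E_u)\le|E_u|^{t-1}|J\cap E_u|\le|J|^t.$$
Hence $\nu(J)\le(2\#\mathcal F+2)|J|^t$.

Under (S), Lemma 1(b) applies. Under (R), first replace each $E_u$ by the interval $I_{v'}$ that it contains. Then (2) gives $\nu(I_{v'})\le b(v')/2$ for large $n$, and Lemma 1(a) applies. In both cases $\mathcal H^t(\mathcal W)=\infty$.

Finally assume (S) and let $t\in(0,1)$. The maximal intervals $I_v$ with $\rho_*(v)^t\ge4\rho(v)$ cover almost every point. So some finite prefix-free set of words satisfies $\sum\rho_*(v)^t\ge2$. Concatenating $j$ such words gives $\sum_{j\le n\le Mj}Z_n(t)\ge2^j$ for a constant $M$. Thus $P(t)>0$. ∎

## 4. The zero–infinity law

Now assume bounded distortion:
$$D^{-1}\rho(u)\rho(v)\le\rho(uv)\le D\rho(u)\rho(v).\tag{3}$$
Fix two letters $e_1,e_2$. Every letter $e$ differs from one of them, so $\rho(ue)\le(1-D^{-1}\min_i\rho(e_i))\rho(u)$. Thus $\rho(u)$ decays exponentially in $|u|$. In particular, (1) and (S) hold with $\rho_*=\rho/D$.

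For towers, $(\mathrm H_t)$ is read with $\rho(e)$ in place of $\mu[ea]$. Put
$$S_n(r)=\sum_{u\in L_n}f(\rho(u)r).$$

**Theorem 3.** *Assume (3) and $|E_u|\asymp\rho(u)r_{\tau(u)}$, where $0<r_n\le1$. Let $f$ be a gauge of exponent $t\in(0,1)$, and assume $(\mathrm H_t)$. Then $\mathcal H^f(\mathcal W)$ is $0$ or $\infty$ according as $\sum_nS_n(r_n)$ converges or diverges.*

*Convergence is unaffected by replacing $S_n(r_n)$ with $S_{n+i}(r_n)$ for a fixed $i\in\mathbb Z$. Also $Z_n(t)\asymp e^{nP(t)}$ for large $n$.*

The weights $f(\rho(u)r)$ are not multiplicative, but they are almost invariant under cyclic rotation of $u$. We use this to pass to words all of whose prefixes and suffixes are typical.

Write $P=P(t)$, which is positive by Theorem 2, and take $\eta<t$. We use two properties of $f$ throughout:
$$f(cr)\le\max(1,c)f(r),\qquad c_\zeta r^{t+\zeta}\le f(r)\le C_\zeta r^{t-\zeta}\quad(\zeta>0,\ r\le1).$$

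### Step 1. An auxiliary measure

Condition $(\mathrm H_t)$ gives $D\sum_e\rho(e)^{t-\eta}e^{-\xi\tau(e)}<1$ for large $\xi$. Summing over words,
$$Z_n(t-\eta)\le e^{Cn}.\tag{4}$$

For $\xi\ge P-\eta$, the sums $Y_m(\xi)=\sum_{|u|=m}\rho(u)^te^{-\xi\tau(u)}$ are finite. They are multiplicative in $m$ up to a factor $D$. Hence $Y_m(\xi)\asymp e^{m\Phi(\xi)}$ for a finite convex function $\Phi$. The series
$$\sum_mY_m(\xi)=\sum_nZ_n(t)e^{-\xi n}$$
converges for $\xi>P$ and diverges for $\xi<P$. By continuity, $\Phi(P)=0$. So $\pi(u)=\rho(u)^te^{-P\tau(u)}$ satisfies $\sum_{|u|=m}\pi(u)\asymp1$.

Put masses proportional to $\pi(u)$ on the periodic points $u^\infty\in\mathcal A^{\mathbb N}$ with $|u|=m$, and average over the shift. These probabilities give $[v]$ mass $\asymp\pi(v)$ when $|v|\le m$, so they are tight. A weak limit $p$ is invariant and satisfies $p[v]\asymp\pi(v)$. It is ergodic, because $p([u]\cap\sigma^{-j}[v])\asymp p[u]p[v]$ for $j\ge|u|$.

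Let $z_n=e^{-nP}Z_n(t)$. Then $z_{n+k}\ge z_nz_k/D$, which forces $z_n\le D$. Cutting each sequence at its last prefix with $\tau\le n$ gives
$$1\le C\sum_{j=0}^nz_{n-j}\sum_{\tau(e)>j}\pi(e).$$
Since $\sum_e\tau(e)\pi(e)<\infty$, we have $z_{n-j}\ge c$ for some $j$ bounded independently of $n$. Therefore $z_{n+n_0}\ge z_{n-j}z_{j+n_0}/D\ge c'$. This proves $Z_n(t)\asymp e^{nP}$ for large $n$.

Let $\lambda(u)=-\log\rho(u)$, and let $x|m$ denote the first $m$ letters of $x$. By the ergodic theorems of Birkhoff and Kingman, $\tau(x|m)/m$ and $\lambda(x|m)/m$ converge $p$-almost everywhere to constants $\bar\tau,\bar\lambda\in(0,\infty)$. Define
$$\chi=\bar\lambda/\bar\tau,\qquad h=P+t\chi,\qquad
\Delta(u)=\big|\tau(u)-\bar\tau|u|\big|+\big|\lambda(u)-\bar\lambda|u|\big|+\log D.$$
Then $h/\chi>t$ and $\Delta(uv)\le\Delta(u)+\Delta(v)$. By $(\mathrm H_t)$, $\sum_e\pi(e)e^{\eta\Delta(e)}<\infty$.

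### Step 2. Good words

Fix a small $\varepsilon>0$. Call a word $y$ *regular* if $\Delta(y)\le\varepsilon|y|+C_0$, where $C_0$ is chosen below. Let $G_n$ be the set of words in $L_n$ all of whose prefixes and suffixes are regular.

**Claim.** *There are $C_0$, independent of $f$, and $c>0$ with the following property. For every $\Gamma>0$ and all sufficiently large $n$,*
$$\sum_{u\in G_n}f(\rho(u)r)\ge cS_n(r)\qquad(e^{-\Gamma n}\le r\le1).\tag{5}$$

For fixed $K$, the functions $e^{K\Delta(x|q)/q}$ tend to $1$ almost everywhere as $q\to\infty$. They are eventually bounded in $L^2(p)$, by Jensen's inequality and the bound $\int e^{\eta\Delta(x|q)}dp\le C^q$. So there is $C_1$, independent of $K$, such that
$$\sum_{|y|=q}\pi(y)e^{K\Delta(y)/q}\le C_1\quad\text{for all large }q.$$
Choose $K$ with $DC_1e^{-K\varepsilon/8}<1$. Then choose such a $q$ with $\theta:=K/q\le\eta$.

Cut a word $u$ into blocks $y_1,\dots,y_m$ of $q$ letters, the last possibly shorter. Put $\Xi(u)=\sum_i\Delta(y_i)$, and call $u$ *bad* if $\Xi(u)>\varepsilon qm/4$. A bad word satisfies $\tau(u)\le(1+4\bar\tau/\varepsilon)\Xi(u)$. Hence, for a fixed $c_1>0$,
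$$c_1\tau(u)\le\theta\,\Xi(u)/2\le\theta\,\Xi(u)-K\varepsilon m/8.$$
It follows that
$$\sum_{u\text{ bad}}\pi(u)e^{c_1\tau(u)}\le C\sum_m(DC_1e^{-K\varepsilon/8})^m<\infty.$$

Thus the bad part of $Z_n(t)$ is at most $Ce^{(P-c_1)n}$. For $0<\zeta<\eta$, Hölder's inequality and (4) give
$$Z_n^{\rm bad}(t-\zeta)\le Z_n^{\rm bad}(t)^{1-\zeta/\eta}Z_n(t-\eta)^{\zeta/\eta}\le Ce^{(P-c_1+C'\zeta)n},$$
$$Z_n(t+\zeta)\ge Z_n(t)^{1+\zeta/\eta}Z_n(t-\eta)^{-\zeta/\eta}\ge ce^{(P-C'\zeta)n}.$$
The proportion of $S_n(r)$ due to bad words is therefore at most $C_\zeta e^{-(c_1-2(C'+\Gamma)\zeta)n}$. For small $\zeta$ and large $n$ this is below $1/2$.

Now let $u$ be a word that is not bad. The cyclic sequence $\Delta(y_i)$ has mean at most $\varepsilon q/4$. As in Pliss's lemma, apply the maximal ergodic inequality on $\mathbb Z/m\mathbb Z$, forwards and backwards. Each direction excludes at most $m/4$ starting points. So at least $m/2$ of the rotations $y_{i+1}\cdots y_my_1\cdots y_i$ have this property: every initial or terminal run of $j$ blocks has total $\Delta$ at most $\varepsilon qj$.

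A subword $y$ of a block $y_i$ has $\tau(y)\le\tau(y_i)$ and $\lambda(y)\le\lambda(y_i)+2\log D$. Hence $\Delta(y)\le\Delta(y_i)+C(q)$. By subadditivity, for a suitable $C_0$ all these rotations lie in $G_{\tau(u)}$.

A rotation changes $f(\rho(u)r)$ by a factor of at most $D^2$, and for fixed $|u|$ and $i$ it is injective. Averaging over $i$ proves (5) with $c=1/(4D^2)$.

### Step 3. Two consequences

From now on, the constant implied in $O(\varepsilon)$ is independent of $\varepsilon$. Other constants may depend on $\varepsilon$.

*Exchanging a subword.* A regular word $y\in L_k$ satisfies
$$|\lambda(y)-\chi k|\le(1+\chi)(\varepsilon k+C_0).\tag{6}$$
In particular $G_k$ is finite. Applying (5) to the gauge $r^t$ gives $\#G_k\ge ce^{(h-O(\varepsilon))k}$ for large $k$.

By (6), replacing a regular $y\in L_k$ by any $y'\in G_k$ multiplies $f(\rho(xyx')r)$ by at least $ce^{-O(\varepsilon)k}$. Hence, for all words $x,x'$ and all $r>0$,
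$$f(\rho(xyx')r)\le Ce^{-(h-O(\varepsilon))k}\sum_{y'\in L_k}f(\rho(xy'x')r).\tag{7}$$
For bounded $k$ this is trivial, so it holds for all $k$.

*Shifting the index.* By (4), $S_n(r)\le Ce^{Cn}r^{t-\eta}$. Fix $\Gamma$ so large that $\sum_nS_{n+i}(e^{-\Gamma n})<\infty$ for every $i$. Indices with $r_n<e^{-\Gamma n}$ may then be ignored.

Prefixing a fixed word shows that $S_n(r)\le C_kS_{n+k}(r)$ for $k\ge n_0$. Only finitely many regular words $y$ have exactly $n_0+|i|$ letters, since their intervals are disjoint and have lengths bounded below. For large $n$, every word of $G_n$ starts with one of them. In the range of (5), therefore,
$$S_n(r)\le C\sum_yS_{n-\tau(y)}(r)\le C'S_{n+i}(r).$$
Using this for $i$ and $-i$ proves the assertion about shifts.

### Step 4. A measure on the targets

If $\sum S_n(r_n)<\infty$, then $\sum_uf(|E_u|)<\infty$ and $\mathcal H^f(\mathcal W)=0$. Assume now that the series diverges.

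Choose $t'$ and $\gamma>0$ with
$$t<(1-\gamma)t',\qquad t'<\min(1,h/\chi).$$
Take $\varepsilon$ small enough for the estimates below. We verify Lemma 1(b) with $b(v)=\rho(v)^{t'}$. Its first condition holds because $t'<1$.

Fix $v$ and $N$. All constants below are independent of both. Put $R_n=\rho(v)r_{n+\tau(v)}$. Then $f(|E_{vu}|)\asymp f(\rho(u)R_n)$ for $u\in L_n$, and $\sum_nS_n(R_n)=\infty$ by Step 3.

Let $M$ be a large integer. Discard $u\in G_n$ if it can be written $u=xy$ with $\tau(y)\ge M$ and with the midpoint of $E_{vx}$ in $5I_{vu}$. Here $5I$ is the interval concentric with $I$ and five times as long.

For given $x$ and $k$, the intervals $I_{vxy}$ with $y\in L_k$ regular are disjoint. By (6), their lengths agree up to a factor $Ce^{O(\varepsilon)k}$. So at most $Ce^{O(\varepsilon)k}$ words are discarded because of this pair $(x,k)$. By (7), the discarded words have total weight at most
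$$C\sum_{k\ge M}e^{-(h-O(\varepsilon))k}S_n(R_n).$$
Fix $M$ so that this is at most half the lower bound in (5). Let $G_n'$ be the set of remaining words.

Choose a set $\mathcal N$ of large integers $n\ge N$, all in one residue class modulo $M$, such that $R_n\ge e^{-\Gamma n}$ on $\mathcal N$ and $\sum_{n\in\mathcal N}S_n(R_n)=\infty$. For $n\in\mathcal N$, let $\nu_n$ spread the mass $f(|E_{vu}|)$ uniformly on each $E_{vu}$ with $u\in G_n'$. Its total mass satisfies $\|\nu_n\|\ge cS_n(R_n)$.

Some finite combination $\nu=\sum a_n\nu_n$ with $0\le a_n\le1$ has total mass $b(v)$. It has bounded density and is carried by $I_v\cap U_N$.

### Step 5. The estimate $\nu(J)\le Cf(|J|)$

Let $J\subset[0,1]$ have length $\delta$, and put $\delta_1=\delta^{1-\gamma}$. Consider the retained words $u$ for which $E_{vu}$ meets $J$. They fall into three classes.

**(i) Words with $\rho(vu)\le\delta_1$.** Put $z=\delta_1/\rho(v)$. If $z\ge1$, the whole mass of $\nu$ is at most $\delta_1^{t'}\le Cf(\delta)$. So suppose $z<1$.

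Let $y$ be the shortest prefix of $u$ with $\rho(vy)\le\delta_1$, and let $y^-$ be $y$ without its last letter. Then
$$\lambda(y^-)\le\log(D/z),\qquad\lambda(y)\ge\log(1/(Dz)).$$
Both words are regular. For $\varepsilon<\bar\lambda/2$ this gives $|y|\le(2/\bar\lambda)\log(1/z)+C$ and $\lambda(y)-\lambda(y^-)\le2\varepsilon|y|+C$. Together with (6), we obtain
$$c\,\delta_1z^{O(\varepsilon)}\le\rho(vy)\le\delta_1,\qquad
\tau(y)\ge(1/\chi-O(\varepsilon))\log(1/z)-C.$$

The intervals $I_{vy}$ are disjoint and meet $J$, so there are at most $Cz^{-O(\varepsilon)}$ of them. By (7), the words with a given prefix $y$ have $\nu_n$-mass at most $Cz^{h/\chi-O(\varepsilon)}S_n(R_n)$. For small $\varepsilon$, this class therefore has $\nu_n$-mass at most $Cz^{t'}\|\nu_n\|$. Its $\nu$-mass is at most
$$Cz^{t'}b(v)=C\delta^{(1-\gamma)t'}\le C'f(\delta).$$

For every other word, $I_{vu}$ is longer than $J$ and so contains an endpoint of $J$. These words form two chains in the prefix order. Since $\rho$ decays exponentially, each chain has at most $C(1+\log(1/\delta))$ members.

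**(ii) Words with $|E_{vu}|>\delta_1$.** Each contributes density at most $f(\delta_1)/\delta_1$. Together they contribute at most
$$C(1+\log(1/\delta))\,\delta^\gamma f(\delta^{1-\gamma})\le C'f(\delta),$$
because $\gamma+(1-\gamma)t>t$.

**(iii) Words with $|E_{vu}|\le\delta_1<\rho(vu)$.** Each contributes at most $f(\delta)$, since $f(r)/r$ is nonincreasing. Suppose that one chain contains two such words, $x$ and $u=xy$. Then $\tau(y)\ge M$. The midpoint of $E_{vx}$ is within $2\delta_1$ of the endpoint of $J$ lying in $I_{vu}$, so it belongs to $5I_{vu}$. But then $u$ was discarded. Hence this class has at most two words.

Thus $\nu(J)\le Cf(|J|)$, and Lemma 1(b) completes the proof of Theorem 3. ∎

## 5. Proofs of Theorems A and B

### Reduction to a tower

Take for $\mathcal A$ the first-return loops at $a$. By mixing, their lengths have greatest common divisor one. There are at least two of them, by Poincaré recurrence and because $\mu$ is non-atomic.

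Choose a word $g$ with $\varnothing\ne[ga]\subset Q$. Represent each cylinder $C\subset[ga]$ by an open interval of length $\mu(C)/\mu[ga]$, placing children side by side inside their parent. Let $I_u$ represent $[gua]$. Let $E_u$ represent $guB_{k+\tau(u)}$, where $k$ is the length of $g$. Poincaré recurrence and invariance give the filling property, so this is a tower.

Each point of $\mathcal W$ determines a sequence in $W\cap Q$, and lies in the intervals representing the cylinders of that sequence. Long cylinders have uniformly small measure, since $\mu$ is finite and non-atomic. Cylinder covers therefore give
$$\mathcal H^f(\mathcal W)\le C\mathcal M^f(W\cap Q).\tag{8}$$

Both (WG) and (G) give
$$|\log\rho(u)-\varphi_n(x)|\le\kappa(n)\qquad(u\in L_n,\ x\in[ua]),\tag{9}$$
where $\kappa(n)=o(n)$, and $\kappa$ is bounded under (G). Taking $x=u^\infty$ shows that the pressure of the tower is $P(t)$. We may enlarge $\kappa$ to be positive, nondecreasing and concave on $[0,\infty)$, hence subadditive. Then (1) holds with $\rho_*(u)=\rho(u)e^{-2\kappa(\tau(u))}$.

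For words $u$ of length $n$ with a fixed first symbol and with $ua$ admissible, the hypotheses also give
$$\mu(uB_n)=\mu[ua]\,\mu(B_n)\,e^{o(n)},\tag{10}$$
with a bounded error factor under (G). So the targets have the sizes required in Theorem 2, and under (G) those required in Theorem 3, with $r_n=\mu(B_{n+k})$.

### Upper bounds

Let $a'$ be the first symbol of $Q$. For every $N$, the set $W\cap Q$ is covered by the sets $uB_n$ with $n\ge N$, where $u$ has length $n$ and starts with $a'$.

Prefixing a fixed path from $a$ to $a'$ injects these words into $L_{n+i}$, for a fixed $i$. It changes $\mu[ua]$ by a factor $e^{o(n)}$, which is bounded under (G). By (10), $\operatorname{Dim}_\mu(W\cap Q)\le t$ whenever $P(t)<st$. For $s>0$ this holds for all $t\in(T(s),1)$, and the dimension never exceeds $1$.

The same cover, with the shift assertion of Theorem 3, gives the convergence case of Theorem B.

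### Lower bounds

Under (G), (9) gives (3). Theorems 2 and 3 then apply, and (8) transfers their conclusions.

Under (WG) with a finite alphabet, extend $B_n$ by a path of bounded length ending in $a$. This changes the measure of each target by a factor $e^{o(n)}$, so (R) holds.

It remains to prove (S) under (WG) with summable variations. Put $w(u)=\exp\varphi_{\tau(u)}(u^\infty)$. Summable variations make $w$ multiplicative up to a constant factor $D$. We claim that
$$\sum_{u\in\mathcal A^m}w(u)\le D\quad\text{for all }m.$$
Otherwise some finite $\mathcal F\subset\mathcal A^m$ has $\sum_{\mathcal F}w>D$, and $\sum_{\mathcal F^j}w$ grows exponentially in $j$. But by (9) this sum is at most $e^{o(j)}\sum_{\mathcal A^{mj}}\rho=e^{o(j)}$.

Fix two letters of $\mathcal A$. Given $u\in\mathcal A^m$ and a position in $u$, replace the letter there by one of these two that differs from it. This produces $m$ distinct words, each of weight at least $cw(u)$. Hence $\max_{\mathcal A^m}w\le D/(cm)$. Since $Dw$ is submultiplicative, this maximum decays exponentially in $m$.

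By Birkhoff's theorem, almost every point of $[a]$ visits $[a]$ with positive frequency. The word $v$ formed by its first $m$ loops then has $\tau(v)=O(m)$. So $\kappa(\tau(v))=o(m)$, while $\rho(v)$ decays exponentially in $m$. This proves (S), and with it Theorem A.

### Condition $(\mathrm H_t)$ under BIP

For a Gibbs measure, $\mu[uv]\asymp\mu[u]\mu[v]$ whenever $uv$ is admissible. BIP and mixing provide finitely many connecting words of a common length $\ell$, each containing $a$, such that any two symbols can be joined through one of them.

Let $X_n(t)$ be the sum of $\mu[u]^t$ over all words of length $n$. Closing these words up into loops shows that its upper exponential growth rate is at most $P(t)$. Let $X_n'(t)$ be the sum over words avoiding $a$, with upper growth rate $P'(t)$.

In a word of length $n$ avoiding $a$, insert connecting words into $k=\lfloor\gamma n\rfloor$ of the $n-1$ gaps. Each resulting word arises at most $\ell^k$ times, because the first $a$ not yet accounted for locates the next insertion up to $\ell$ choices. Thus, for some $c>0$ independent of $\gamma$,
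$$X_{n+k\ell}(t)\ge\binom{n-1}{k}c^kX_n'(t).$$
For small $\gamma$ it follows that
$$P'(t)\le P(t)+\gamma\big(\ell P(t)+\log(1/c)-\log(1/\gamma)\big)<P(t).$$
Hölder's inequality between $t$ and $t_1$ gives $P'(t-\eta)<P(t)-\eta$ for small $\eta>0$. A first-return loop is the symbol $a$ followed by a word avoiding $a$, so $(\mathrm H_t)$ follows. This completes the proof of Theorem B. ∎

**Example.** Consider the stationary Markov chain on $\{0,1,2,\dots\}$ that moves from $j\ge1$ up with probability $1/5$ and down with probability $4/5$. From $0$ it stays with probability $1/25$ and otherwise moves up. Condition (G) holds with $\varphi$ the logarithm of the transition probability, and BI fails.

Let $\mathrm{Cat}$ be the generating function of the Catalan numbers. The first-return generating function of $t\varphi$ at $0$ is
$$25^{-t}z+(96/125)^tz^2\,\mathrm{Cat}\big((4/25)^tz^2\big).$$
At its radius of convergence $\frac12(5/2)^t$ it equals $\frac12(10^{-t}+(24/5)^t)$, which is less than $1$ for small $t>0$. For such $t$, the potential $t\varphi$ is transient and $P(t)=\log2-t\log(5/2)$. For all large $s$, Theorem A gives
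$$\operatorname{Dim}_\mu W=\frac{\log2}{s+\log(5/2)}.$$
This holds for every centre, including the escaping point $(0,1,2,\dots)$.

## 6. The Euclidean statements

**Proof of Theorem C.**

*Part 1.* Follow Section 5, taking for $I_u$ the actual interval with itinerary $gua$, rescaled. Take for $E_u$ the corresponding pullback of the interior of the target. Bounded distortion gives (3), and it gives (10) with a bounded error factor. The return hypothesis gives the filling property. The lower bounds come directly from Theorems 2 and 3, and the covering argument is unchanged.

*Part 2.* Take $\mathcal A$ to be the set of branches and $\tau\equiv1$, and apply Theorems 2 and 3. For the Gauss map, $|P_j|\asymp j^{-2}$.

*Part 3.* Label the two branches $0$ and $1$, where branch $0$ contains the indifferent fixed point. Take $\mathcal A=\{0^j1:j\ge0\}$, with $\tau(0^j1)=j+1$. The induced map, equal to $F^{j+1}$ on the interval with itinerary $0^j1$, has full branches. Its iterates have uniformly bounded distortion [Y, §6]. We obtain a tower satisfying (3), with $|E_u|\asymp\rho(u)|B_{\tau(u)}|$ and $\mathcal W\subset W$.

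For $0<t<1$ we have $0<P(t)\le\log2$, the first inequality by Theorem 2. There is one letter for each value of $\tau$, so $(\mathrm H_t)$ holds. Theorem 3 gives the divergence case.

Every binary word of length $n$ is uniquely $u0^j$ with $u\in L_{n-j}$. Since $F'\ge1$, the corresponding component of $F^{-n}B_n$ has length at most $C\rho(u)|B_n|$. Moreover
$$\sum_{k\le n}Z_k(t)\asymp e^{nP(t)}.$$
This gives the convergence case.

Since $F'(0)=1$, the supremum of $1/(F^n)'$ on the branch $u0^j$ is comparable to $\rho(u)$. So the last display also identifies $P(t)$ with the topological pressure of $-t\log F'$. This function is continuous and nonincreasing, is positive on $[0,1)$ and vanishes at $1$. The dimension formula follows. ∎

**Proof of Corollary D.** The convergence case is the natural cover. For divergence, use the Gibbs measure $\mu$ on the full shift with $\mu[u]\asymp(\operatorname{diam}\phi_u(X))^d$. Under the open set condition, its image under the coding map $\Pi$ gives balls of radius $r$ mass $O(r^d)$; see [PRSS].

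Choose cylinders $B_n$ about a coding of $x$ with $\mu(B_n)\asymp\psi(n)^d$. Take them small enough that $\Pi(uB_n)\subset B(\phi_u(x),\Psi(u))$ for $|u|=n$. The series of Theorem B is comparable to $\sum_ug(\Psi(u))$, so $\mathcal M^f(W)=\infty$.

Consider the minimal words $v$ with $\operatorname{diam}\phi_v(X)\le\delta$. Their cylinders are disjoint and have measure $\asymp\delta^d$. Hence a set of diameter $\delta$ meets only boundedly many of the sets $\phi_v(X)$. Therefore $\mathcal M^f(W)\le C\mathcal H^g(\Pi W)$, and the result follows. ∎

**Proof of Proposition E.** Here $\tau\equiv1$ and $\rho$ is multiplicative. For a rapidly increasing sequence $0=N_0<N_1<\cdots$, put
$$B_n=(0,2^{-N_k})\quad(N_{k-1}<n\le N_k),\qquad f(r)=\sum_{k\ge1}\min\{3^{N_k}r,\,2^{-N_k}\}.$$
This $f$ is a concave gauge. Each of the $2^{N_k}$ words of length $N_k$ has $|E_u|\ge6^{-N_k}$, hence $f(|E_u|)\ge2^{-N_k}$. So the series diverges.

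Let $\theta=(\sqrt{1/3}+\sqrt{2/3})/\sqrt2<1$ and $N=N_k$. The number of words with $|u|\le N$ and $\rho(u)\ge2^{-N}$ is at most
$$2^{N/2}\sum_{|u|\le N}\rho(u)^{1/2}\le(N+1)(2\theta)^N.$$
Let $N_{k-1}<|u|\le N$. Either $u$ is one of the words just counted, or $I_u$ lies in a child of one of them that is shorter than $2^{-N}$. So all these targets $E_u$ are covered by $3(N+1)(2\theta)^N$ intervals of length at most $2^{-N}$.

Since $f(2^{-N})\le2^{-N}(2+\sum_{j<k}3^{N_j})$, this cover costs at most
$$3(N_k+1)\,\theta^{N_k}\Big(2+\sum_{j<k}3^{N_j}\Big).$$
Choose $N_k$ inductively so that this is below $2^{-k}$. Then $\mathcal H^f(W)=0$. ∎
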